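\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\cL}{{\mathfrak{L}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Oc}{\Omega^1_{\rm cov}}
\newcommand*{\doublenabla}{\nabla\mkern-12mu\nabla}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\renewcommand{\imath}{\mathrm{i}}
\allowdisplaybreaks

\begin{document}

\title[Exact quantum geodesics on curved spacetimes]{Exact quantum geodesics for arbitrary Hamiltonians on curved spacetimes}
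\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the Schr\"odinger flow of any differential operator, on any vector bundle over any $n$-manifold $M$, is a quantum geodesic flow for a flat bimodule connection on an associative, generally covariant differential calculus. This holds exactly in $\hbar$ and extends a theorem of Beggs and Majid for the electromagnetic Klein--Gordon operator on Minkowski spacetime. The calculus is infinite-dimensional, and we prove that general covariance forces this. Without general covariance, $3n+1$ dimensions always suffice. For line bundles we classify the phase space calculi of the original dimension $2n+1$ and show that they exist if and only if the complexified tangent bundle of $M$ admits a flat connection. This holds for every noncompact $4$-manifold, and for a closed oriented one exactly when its signature is zero. \end{abstract}
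\maketitle

\section{Introduction}

In the constructive approach to noncommutative geometry \cite{BegMa}, one equips an algebra with a bimodule $\Omega^1$ of 1-forms and a bimodule connection $\nabla$ \cite{DVM,Mou}. Beggs \cite{Beg} introduced a notion of geodesic flow for such data, and Beggs and Majid \cite{BM1} found that it includes evolution equations of quantum mechanics. They treated two Hamiltonians on flat space, namely $p^2/2m+V(x)$ and the Klein--Gordon operator with a $U(1)$ gauge field. For each they constructed a calculus on the Heisenberg algebra with basis
\begin{equation}\label{basis} \extd x^1,\dots,\extd x^n,\quad \extd p_1,\dots,\extd p_n,\quad\theta',\end{equation}
where $\theta'$ is central, and a connection for which the flow is geodesic \cite[Proposition~4.2, Theorem~5.2]{BM1}. They left open the uniqueness of the connection and the extension to curved backgrounds, Dirac operators and other symplectic manifolds.

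The closest later work is their sequel \cite{BM2}, in which the Heisenberg algebra becomes the algebra of differential operators on a pseudo-Riemannian manifold $M$. It gives generally covariant relations to order $\hbar^2$, but at that order curvature obstructs associativity. The connection is deferred to further work, and is still described as missing in the recent review \cite{Ma:rev}. The flow itself has meanwhile been studied on cosmological and black-hole backgrounds \cite{BM3,KumMa}.

One would ideally like an exact version of \cite[Theorem~5.2]{BM1} which holds on every spacetime, is generally covariant and keeps the local basis (\ref{basis}). In the present paper we determine how much of this is possible. If we keep the basis, in the sense made precise in Section~\ref{secphase}, then the obstruction is topological and does not involve the metric or the Hamiltonian. For operators on a line bundle, Theorem~\ref{main} says that
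\[ \text{a calculus with local bases (\ref{basis}) exists}\iff TM\tens\C\ \text{admits a flat connection}.\]
When the condition holds, we obtain a flat geodesic connection and a covariantly constant skew metric for every Hamiltonian on a bundle of any rank. This covers gravitational and Yang--Mills backgrounds as well as spin. The condition holds for all noncompact 4-manifolds and fails, for example, for $\C P^2$. On an orientable globally hyperbolic 4-dimensional spacetime the calculus can also be chosen compatible with $*$.

These calculi depend on a choice, and Theorem~\ref{nogo} shows that this cannot be avoided: a generally covariant surjective calculus of finite dimension has $\extd p_j=0$ on flat space. On the other hand, Theorem~\ref{cov} constructs, on every manifold, a generally covariant calculus of countable dimension with a flat geodesic connection. In it, the Ricci tensor relation of \cite{BM2} holds exactly once one new tensorial 1-form is added. It has the calculi above as quotients, and it always has a quotient of dimension at most $3n+1$ in which the forms (\ref{basis}) remain part of a basis.

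Our calculi are dual to spaces of derivations. This construction is due to Dubois-Violette \cite{DV} and, for derivations that need not form a Lie algebra, to Dimakis and Madore \cite{DM}, who also described the connections on such calculi. After preliminaries in Section~\ref{secpre}, we show in Section~\ref{secfin} that on differential operators there are no other finite-dimensional calculi, provided one allows local systems of derivations. The proof, in the appendix, combines the multilinear Peetre theorem with the argument behind Kashiwara's equivalence. It follows that geodesic connections exist whenever the flow has a velocity field, and that they are far from unique. Section~\ref{secphase} treats dimension $2n+1$, where existence comes from a twisted form of Gromov's $h$-principle for totally real immersions. Section~\ref{seccov} treats general covariance, Section~\ref{secstar} gives the analogous criterion for star products, and Section~\ref{seccon} records what remains open.

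\section{Preliminaries: calculi and geodesics for differential operators}\label{secpre}

Throughout, $M$ is a connected smooth $n$-manifold without boundary, $S\to M$ is a complex vector bundle of rank $r$ and $\CA$ is the sheaf of differential operators on $S$. Functions, vector fields and forms are complex unless stated otherwise, $T_\C M=TM\tens\C$, and $\extd_M$ is the classical exterior derivative. Until Section~\ref{secstar}, $\lambda=-\imath\hbar$ is a fixed nonzero number. Repeated indices are summed.

\subsection{Calculi and connections}
A {\em ball} means a coordinate ball with a trivialisation of $S$. On a ball, $\CA=M_r(\C)\tens\CD$, where $\CD$ denotes the scalar differential operators, and the centre of $\CA$ is $\C$. We call $Y\in\CA$ a {\em momentum} if there is a vector field $y$, its symbol, with $[Y,f]=y(f)$ for all functions $f$. Covariant derivatives $D_y$ are examples. We will need the following standard fact.

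\begin{lemma}\label{inner} Every derivation $u$ of $\CA$ is locally of the form $\ad\Theta=[\Theta,\ ]$.\end{lemma}
\proof Work on a small ball. Derivations of $M_r(\C)$ into a bimodule are inner, so we may assume that $u$ kills $M_r(\C)$ and hence preserves its commutant $\CD$. Write operators as $c(x,\del)$ with functions on the left, so that $[\ ,x^i]$ differentiates with respect to $\del_i$. Since $[u(x^i),x^j]=[u(x^j),x^i]$, the Poincar\'e lemma for polynomials lets us subtract an inner derivation to get $u(x^i)=0$. The $u(\del_j)$ then commute with the $x^i$, so they are functions, and they are the components of a closed 1-form because $[\del_j,\del_k]=0$. Subtracting $\ad$ of a function gives $u(\del_j)=0$. Finally, $u$ now restricts to a derivation of functions which kills the $x^i$, so $u=0$. \endproof

A {\em calculus} is a sheaf $\Omega^1$ of $\CA$-bimodules with a derivation $\extd:\CA\to\Omega^1$. It is {\em surjective} if it is locally spanned by the elements $a\,\extd b$. It has {\em dimension} $N$ if it is locally free of rank $N$ as a left module. The rank is well defined, since Taylor expansion of coefficients maps each stalk of $\CA$ to a nonzero Noetherian ring. Tensor products of bimodules are over $\CA$.

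A (right) bimodule connection is a linear map $\nabla:\Omega^1\to\Omega^1\tens\Omega^1$ and a bimodule endomorphism $\sigma$ of $\Omega^1\tens\Omega^1$ such that
\begin{equation}\label{leib} \nabla(\xi a)=(\nabla\xi)a+\xi\tens\extd a,\qquad \nabla(a\xi)=a\nabla\xi+\sigma(\extd a\tens\xi).\end{equation}
It acts on $\Omega^1\tens\Omega^1$ by $(\id\tens\sigma)(\nabla\tens\id)+\id\tens\nabla$. We call it {\em flat} if the right module map $R_\nabla=(\id\tens\extd+\nabla\wedge\id)\nabla$ vanishes for every exterior algebra extending $\Omega^1$.

We use sheaves so that $\extd x^i$ makes sense. As left modules, the calculi that we construct are $\CA$ tensored over functions with a finite or countable sum of vector bundles. For a Hamiltonian of finite order, their global sections of finite order therefore give the same structures over the usual algebra of differential operators.

\subsection{The geodesic equation}
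Fix any global section $h$ of $\CA$ as Hamiltonian, and let $\delta_h=\lambda^{-1}\ad h$. Let $E$ be the space of sections $\psi$ of $S$ depending smoothly on a parameter $s\in\R$, and set
\[ \nabla_E\psi=\Big(\frac{\del\psi}{\del s}+\lambda^{-1}h\psi\Big)\tens\extd s.\]
Then $\nabla_E\psi=0$ is the Schr\"odinger equation for $h$. For $h=\frac{\lambda^2}{2m}g^{ab}D_aD_b$ on a spacetime, it is the Klein--Gordon flow in proper time.

A {\em velocity field} for $h$ is a bimodule map $X:\Omega^1\to\CA$ with $X(\extd a)=\delta_h(a)$. By \cite[Lemma~3.2, Proposition~3.3]{BM1}, it makes $\nabla_E$ a bimodule connection with $\sigma_E(\xi\tens\psi)=X(\xi)\psi\tens\extd s$, and the quantum geodesic equation $\doublenabla(\sigma_E)=0$ becomes
\begin{equation}\label{geo} (X\tens X)(\sigma-\id)=0,\qquad (X\tens X)\nabla\xi=\delta_h(X(\xi)),\quad\forall\xi\in\Omega^1.\end{equation}
We call $\nabla$ {\em geodesic} if (\ref{geo}) holds.

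One mild condition on $h$ will be used, and only to prove surjectivity. We call $h$ {\em generating} if near each $x\in M$ there are a function $f$ and an endomorphism $A$ of $S$ such that some coefficient of $[[h,f],A]$ is nonzero at $x$. Operators of Laplace type in any signature are generating, as are those of Dirac type for $n\ge2$.

\begin{lemma}\label{gen} Let $h$ be generating, and let $\theta'$ be a central 1-form such that $[\extd f,A]=\lambda^{-1}[[h,f],A]\theta'$ for all functions $f$ and endomorphisms $A$. Then $\theta'$ is locally a sum of terms $a\,\extd b$.\end{lemma}
\proof Such sums form a sub-bimodule, so the germs $c$ at $x$ for which $c\theta'$ is such a sum form a two-sided ideal. With any operator, the ideal contains its coefficients: take commutators with the $x^i$ to get the top ones, and induct on the order. It then contains their matrix entries, one of which is invertible at $x$. \endproof

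\section{Quantum geodesics for finite-dimensional calculi}\label{secfin}

Let $L$ be a local system of finite-dimensional complex vector spaces on $M$ with a linear map to the sheaf of derivations of $\CA$. We write $u(a)$ for the action of $u\in L$. Following \cite{DV,DM}, define a calculus by
\begin{equation}\label{OL} \Omega^1_L={\rm Hom}(L,\CA),\qquad (a\xi b)(u)=a\,\xi(u)\,b,\qquad (\extd a)(u)=u(a).\end{equation}
A local basis $u_a$ of $L$ has a dual basis of central 1-forms $e^a$, and $\extd b=u_a(b)e^a$.

\begin{theorem}\label{struct} Every calculus $\Omega^1$ of finite dimension $N$ is isomorphic to $\Omega^1_L$, where $L$ is the sheaf of bimodule maps $\Omega^1\to\CA$ and is a local system of rank $N$. If $\Omega^1$ is surjective then $L$ acts faithfully.\end{theorem}
\proof By Lemma~\ref{central}, $\Omega^1$ has local bases of central elements. Hence its centre is a local system $V$ of rank $N$ and $\Omega^1=\CA\tens_\C V$. A bimodule map to $\CA$ sends $V$ to $\C$, so $L=V^*$. Letting $u\in L$ act by the derivation $u\circ\extd$ gives (\ref{OL}). If $u\circ\extd=0$ and the calculus is surjective, then $u=0$. \endproof

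\begin{theorem}\label{can} A finite-dimensional calculus has a unique right connection $\nabla$ which kills all local central 1-forms. It is a flat bimodule connection with $\sigma^2=\id$, and it is geodesic for every velocity field of every Hamiltonian.\end{theorem}
\proof Identify $\Omega^1_L\tens\Omega^1_L$ with the bilinear maps $T:L\times L\to\CA$ by $(\xi\tens\zeta)(u,v)=\xi(u)\zeta(v)$, and define
\begin{equation}\label{nabla} (\nabla\xi)(u,v)=v(\xi(u)),\qquad (\sigma T)(u,v)=T(v,u).\end{equation}
The rules (\ref{leib}) are the Leibniz rule for $v$ applied to $\xi(u)a$ and to $a\xi(u)$. A central form has constant values, so it is killed by $\nabla$. Since the central forms generate $\Omega^1_L$, this gives both uniqueness and $R_\nabla=0$. A velocity field $X$ is evaluation at a section $u$ of $L$ which acts by $\delta_h$. Hence $(X\tens X)T=T(u,u)$, and both parts of (\ref{geo}) follow from (\ref{nabla}). \endproof

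We call this the {\em canonical connection}. To find the others, work on a connected open set where $L$ has a basis acting by inner derivations $\ad\Theta_a$. Any small ball will do, by Lemma~\ref{inner}. There $\extd=[\Theta,\ ]$ for $\Theta=\Theta_ae^a$. The parametrisation in the next statement is that of \cite[Section~5]{DM}.

\begin{proposition}\label{allconn} On such an open set, the bimodule connections are
\[ \nabla\xi=\sigma(\Theta\tens\xi)-\xi\tens\Theta+\chi(\xi),\]
where $\sigma:V\tens V\to V\tens V$ and $\chi:V\to V\tens V$ are arbitrary constant linear maps on the centre $V$, extended as bimodule maps. Such a connection is geodesic for a velocity field $X$ if and only if
\[ (X\tens X)\sigma=X\tens X,\qquad (X\tens X)\chi=0.\]
For $X\ne0$, the geodesic pairs $(\nabla,\sigma)$ thus form an affine space of dimension $(N^2-1)(N^2+N)$.\end{proposition}
\proof For any bimodule map $\sigma$, the first two terms obey (\ref{leib}). Two connections with the same $\sigma$ differ by an arbitrary bimodule map $\chi$. Bimodule maps preserve central elements, so they are constant in the central bases. Given the first half of (\ref{geo}), we have
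\[ (X\tens X)\nabla\xi=[X(\Theta),X(\xi)]+(X\tens X)\chi(\xi),\]
and $[X(\Theta),a]=X(\extd a)=\delta_h(a)$. Finally, $\ker(X\tens X)\subset V\tens V$ has dimension $N^2-1$. \endproof

\section{Phase space calculi of dimension $2n+1$}\label{secphase}

We now formulate the requirement (\ref{basis}) without preferring a chart or a gauge. By {\em phase space coordinates} at $x$ we mean functions $f^1,\dots,f^n$ and momenta $Y_1,\dots,Y_n$ near $x$ such that the $\extd_Mf^i$ are linearly independent at $x$, and so are the symbols of the $Y_j$. Classically, these conditions make the differentials of the corresponding functions on $T^*M$ a complex coframe.

A {\em phase space calculus} for $h$ is a calculus with a velocity field $X$ and a central 1-form $\theta'$ such that $X(\theta')=1$ and
\begin{equation}\label{psc} \extd f^1,\dots,\extd f^n,\ \extd Y_1,\dots,\extd Y_n,\ \theta'\quad\text{is a left basis near $x$}\end{equation}
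for all phase space coordinates at any point $x$. Nothing is assumed about the commutation relations. Example~\ref{exEM} shows that the calculi of \cite{BM1} are of this type.

\subsection{Classification}
A {\em phase space frame} is a subsheaf $L'$ of the derivations of $\CA$ which, near each point, is the span over $\C$ of $\ad z^i$ and $\ad P_j$ for some phase space coordinates $z^i,P_j$. It is a local system of rank $2n$. Given $h$, we form $L=L'\oplus\C$, with $1\in\C$ acting by $\delta_h$. Then $\Omega^1_L$ has a local central basis $\eta^i,\omega_i,\theta'$ such that
\begin{equation}\label{da} \extd a=\lambda^{-1}[P_i,a]\,\eta^i-\lambda^{-1}[z^i,a]\,\omega_i+\delta_h(a)\,\theta'.\end{equation}
Here $\theta'$ is the projection $L\to\C$, and we let $X$ be evaluation at $1\in\C$.

\begin{theorem}\label{class} For every phase space frame $L'$ and every $h$, the calculus $\Omega^1_{L'\oplus\C}$ is a phase space calculus. It is surjective if $h$ is generating. If $S$ is a line bundle, then every phase space calculus for $h$ arises in this way from a unique $L'$.\end{theorem}
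\proof Let $\lambda v_i$ be the symbol of $P_i$, and let $f^k,Y_j$ be phase space coordinates, with $y_j$ the symbol of $Y_j$. By (\ref{da}),
\[ \extd f^k\equiv v_i(f^k)\eta^i \mod\theta',\qquad \extd Y_j\equiv\lambda^{-1}y_j(z^i)\omega_i \mod \eta^1,\dots,\eta^n,\theta'.\]
The two matrices of functions here are invertible near $x$, which proves (\ref{psc}). Surjectivity then follows from Lemma~\ref{gen}.

Conversely, let $r=1$ and let $\Omega^1$ be a phase space calculus. By Theorem~\ref{struct} it is $\Omega^1_L$, where $L=L'\oplus\C X$ and $L'$ consists of the bimodule maps killing $\theta'$. This determines $L'$, which has rank $2n$. On a small ball, a basis of $L'$ acts by $\ad\Theta_a$ for operators $\Theta_1,\dots,\Theta_{2n}$ of finite order. We work in $\Omega^1/\CA\theta'=\Omega^1_{L'}$, where $\extd b=[\Theta_a,b]e^a$ and the differentials of any phase space coordinates form a basis.

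Let $x$ be a point of the ball and $\hat\CO$ the formal power series at $x$, on which germs of operators act. For $\phi=(\phi^a)\in\hat\CO^{2n}$, the left module map with $e^a\mapsto\phi^a$ sends $\extd b$ to
\[ \tilde\phi(b):=[\Theta_a,b]\phi^a\in\hat\CO.\]
A module map which kills a basis is zero. Hence, for phase space coordinates at $x$,
\begin{equation}\label{test} \tilde\phi(f^i)=\tilde\phi(Y_j)=0\ \text{ for all $i,j$}\quad\Longrightarrow\quad\phi=0.\end{equation}
We combine this with formal solvability. Let $Q$ be a scalar operator of order $k\ge1$ with coefficients in $\hat\CO$ and principal symbol nonzero at $x$. Then, for any $w\in\hat\CO$, the equation $Qf=w$ has a solution in $\hat\CO$ with any prescribed Taylor polynomial of degree $k-1$. Indeed, after a linear change of coordinates centred at $x$, the coefficient of $\del_1^k$ is a unit and we can solve recursively in powers of $x^1$. By Borel's lemma, the solution is the Taylor series of a smooth function.

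(i) {\em The $\Theta_a$ have order at most one.} Otherwise some $\Theta_a$ has order $k\ge2$, and we choose $x$ where its principal symbol is nonzero. Take $\phi^a=1$ and the other components zero. On functions, $\tilde\phi$ is then the operator $Q=\Theta_a-\Theta_a(1)$. Solve $Qf^i=0$ with $f^i$ having the same 1-jet as $x^i$, and solve $Qc_j=-\tilde\phi(\del_j)$. Then $f^i$ and $Y_j=\del_j+c_j$ contradict (\ref{test}). So each $\Theta_a$ is the sum of a vector field $v_a$ and a function, and $\extd f=v_a(f)e^a$.

(ii) {\em The $v_a$ span $T_\C M$ at each $x$.} A member of a left basis cannot have the form $w_ae^a$ with all the $w_a$ functions vanishing at $x$. For a left module map taking it to $1$ would give operators $T^a$ with $w_aT^a=1$, which fails on applying both sides to $1$ and evaluating at $x$. Now apply this to $\extd f$ for each $f$ with $\extd_Mf(x)\ne0$.

(iii) {\em The relations among the $v_a$ have constant coefficients.} By (ii), the solutions of $\phi^av_a=0$ form a subbundle $\mathcal N$ of rank $n$ in the trivial bundle $\C^{2n}$. For a section $\phi$ of $\mathcal N$, we have $\tilde\phi(f)=0$ for all functions $f$, while for a vector field $Y=Y^j\del_j$,
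\[ \tilde\phi(Y)=w_j(Y^j)+\tilde\phi(\del_j)Y^j,\qquad w_j:=(\del_j\phi^a)v_a.\]
Suppose that $w_k(x)\ne0$ for some $k$ and $x$. We can then take the $Y^j$ with $j\ne k$ to be arbitrary constants and solve $\tilde\phi(Y)=0$ for $Y^k$ with arbitrary value at $x$. This gives $n$ vector fields, independent at $x$, which are killed by $\tilde\phi$. As the Taylor series of $\phi$ at $x$ is nonzero, this contradicts (\ref{test}). Hence all $w_j$ vanish. This means that the $\del_j$ preserve the sections of $\mathcal N$, so $\mathcal N$ is a constant subspace.

After a constant change of basis, $\Theta_{n+i}=z^i$ are therefore functions and $v_1,\dots,v_n$ are a frame. The $\extd x^i$ then span the same left module as $e^1,\dots,e^n$. The quotient by this module has the two bases $e^{n+i}$ and $\extd\del_j=-(\del_jz^i)e^{n+i}$. The argument of (ii), applied to constant combinations of the $\del_j$, shows that the matrix $\del_jz^i$ is invertible. Thus $z^i,\Theta_j$ for $i,j\le n$ are phase space coordinates, and $L'$ is a phase space frame. \endproof

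\subsection{Existence}
By a {\em complex affine structure} on $M$ we mean a subsheaf of the 1-forms which is locally the span over $\C$ of a coframe $\extd_Mz^1,\dots,\extd_Mz^n$. Declaring these forms parallel gives a flat connection on $T_\C M$. If the subsheaf is closed under complex conjugation, the $z^i$ can be taken real and we have an affine structure in the usual sense.

For the converse we use two $h$-principles. A subset of the 1-jets of sections of a bundle over $M$ is {\em ample} if the following holds in each affine space of jets with a given value at $x$ and given derivative along a hyperplane in $T_xM$: every connected component of the intersection has the whole affine space as its convex hull. Gromov's convex integration theorem states that if an open ample subset has a continuous section, then it contains the 1-jet of a smooth section of the bundle \cite[Section~2.4]{Gro}, \cite[Chapter~18]{EM}. The Gromov--Phillips theorem states that if $M$ is noncompact and there is a bundle map $TM\to TW$ transverse to a foliation of a manifold $W$, then there is a smooth map $M\to W$ transverse to that foliation \cite{Phi,Gro}. For trivial holonomy, the first part of the next lemma is the known existence theorem for totally real immersions into $\C^n$, and the proof is the same.

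\begin{lemma}\label{hprin} If $T_\C M$ admits a flat connection then $M$ has a complex affine structure. If $M$ is noncompact and $TM$ admits a flat connection then $M$ has a real affine structure.\end{lemma}
\proof In local parallel frames, a section of the flat bundle $T_\C M$ has components $z^1,\dots,z^n$, which change by constant matrices on overlaps. It is enough to find a section with $\del_jz^i$ invertible everywhere. Invariantly, its covariant derivative should be an automorphism of $T_\C M$. This is an open condition on 1-jets, satisfied by the jets with value $0$ and covariant derivative the identity. To check ampleness, choose coordinates adapted to the hyperplane and fix $\del_2z,\dots,\del_nz\in\C^n$. The allowed values of $\del_1z$ form either the empty set or the complement of a complex hyperplane. The latter is connected and has convex hull $\C^n$, so convex integration applies.

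In the real case, foliate $W=TM$ by the local parallel sections. The inclusion of $TM$ as the vertical vectors along the zero section is transverse to this foliation, so there is a transverse map $M\to W$. Pulling back the fibre coordinates in parallel frames gives charts with linear transition maps. \endproof

A hermitian metric on $S$ and a positive density on $M$ make $\CA$ a sheaf of $*$-algebras under the formal adjoint. A phase space calculus is a {\em $*$-calculus} if it has an antilinear involution with $(a\xi b)^*=b^*\xi^*a^*$, $(\extd a)^*=\extd(a^*)$ and $\theta'^*=\theta'$.

\begin{theorem}\label{main} Let $h$ be any differential operator on $S$.
\begin{enumerate}
\item If $T_\C M$ admits a flat connection, then there is a phase space calculus for $h$ with a flat geodesic bimodule connection $\nabla$ and a central $G\in\Omega^1\tens\Omega^1$ such that $\sigma G=-G$ and $\nabla G=0$. The bimodule maps $u:\Omega^1\to\CA$ with $(u\tens\id)G=0$ are exactly the multiples of $X$. The calculus is surjective if $h$ is generating.
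\item If $h=h^*$ and $M$ has a real affine structure, then the calculus in {\rm(1)} can be chosen to be a $*$-calculus.
\item If $S$ is a line bundle, both conditions on $M$ are necessary. That is, a phase space calculus exists only if $T_\C M$ admits a flat connection, and one which is a $*$-calculus exists only if $M$ has a real affine structure.
\end{enumerate}
\end{theorem}
\proof (1) Choose a complex affine structure by Lemma~\ref{hprin}, and any connection $D$ on $S$. Let $v_i$ be the frame dual to $\extd_Mz^i$ and put $P_i=\lambda D_{v_i}$. On overlaps, the $\ad z^i$ change by a constant matrix and the $\ad P_i$ by its inverse transpose. They therefore span a phase space frame, and
\[ G=\omega_i\tens\eta^i-\eta^i\tens\omega_i\]
is globally defined. Theorems~\ref{class} and~\ref{can} give the calculus and the connection. The properties of $G$ hold because $\eta^i,\omega_i,\theta'$ is a central basis on which $\nabla$ vanishes and $\sigma$ is the flip.

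(2) Take the $z^i$ real and $D$ unitary, and use instead $P_i=\lambda(D_{v_i}+\frac12\dv v_i)$. These are self-adjoint and have the same transformation law. Each of the derivations in (\ref{da}) now commutes with $*$, and the transition matrices are real. So we may declare $\eta^i,\omega_i,\theta'$ to be self-adjoint.

(3) By Theorem~\ref{class}, we have a phase space frame $L'$. Its elements which kill all functions are locally the combinations of the $\ad z^i$. Hence the spans of the $\extd_Mz^i$ agree on overlaps and give a complex affine structure. In a $*$-calculus, if $u$ is a bimodule map killing $\theta'$ then so is $\xi\mapsto u(\xi^*)^*$. This operation takes $\ad z$ to $-\ad\bar z$, so the affine structure is real. \endproof

For the calculus in (1), the central forms and the connection are given explicitly by
\begin{equation}\label{explicit}\begin{aligned} \extd z^j&=\eta^j+\delta_h(z^j)\theta',& \extd P_j&=\omega_j+\Phi_{ij}\eta^i+\delta_h(P_j)\theta',\\
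\nabla\extd z^j&=\theta'\tens\extd\delta_h(z^j),\quad&\nabla\extd P_j&=\eta^i\tens\extd\Phi_{ij}+\theta'\tens\extd\delta_h(P_j),\end{aligned}\end{equation}
where $\Phi_{ij}=\lambda^{-1}[P_i,P_j]$ is $\lambda$ times the curvature of $D$. Note that $D$ need not be the gauge field occurring in $h$. If $D$ is flat, as we can arrange when $S$ is trivial, then $z^i,P_j$ obey the canonical commutation relations and $G\equiv\extd P_i\tens\extd z^i-\extd z^i\tens\extd P_i$ modulo $\theta'$. In this case $G$ lifts the symplectic form, as in \cite[Proposition~4.3]{BM1}.

\begin{corollary} For all $S$ and $h$, the conclusion of Theorem~\ref{main}{\rm(1)} holds if $n\le3$, or if $n=4$ and $M$ is noncompact. For $h=h^*$, that of {\rm(2)} holds on every noncompact parallelisable manifold, and so on every orientable globally hyperbolic 4-dimensional spacetime. For a line bundle on a closed oriented 4-manifold, a phase space calculus exists if and only if the signature is zero.\end{corollary}
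\proof A complex bundle of rank $k$ over a complex of dimension less than $2k$ has a nowhere zero section. In the first cases $M$ is homotopy equivalent to a complex of dimension at most 3, so $T_\C M$ is the sum of a trivial bundle and $\det T_\C M$. The latter is a complexified real line bundle, hence flat. The second claim follows from Lemma~\ref{hprin}, since such a spacetime is diffeomorphic to $\R\times\Sigma$ \cite{BS} and orientable 3-manifolds $\Sigma$ are parallelisable.

On a closed oriented 4-manifold, $T_\C M$ is the sum of a trivial bundle and a rank 2 bundle with trivial determinant. The Euler number of the latter is $c_2=-p_1$, which is $-3$ times the signature. If this is zero then $T_\C M$ is trivial. Otherwise $T_\C M$ has no flat connection, by Chern--Weil theory. \endproof

\subsection{Examples}

\begin{example}\label{exEM} (Flat space revisited.) On $\R^n$ with $z^i=x^i$, $P_i=\lambda\del_i$ and $h=p^2/2m+V$, the formulae (\ref{explicit}) are those of \cite[Propositions~4.1--4.3]{BM1}.

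Next take Minkowski spacetime, with $z^a=x^a$, $P_a=p_a=\lambda D_a$, $[p_a,p_b]=-\lambda qF_{ab}$ and $h=p^ap_a/2m$. Put $J_c=\del^aF_{ac}$. Then $\delta_h(x^a)=p^a/m$ and $\delta_h(p_c)=-\frac{q}{2m}(2F_{ac}p^a+\lambda J_c)$, so that
\[ \extd x^a=\eta^a+\frac{p^a}{m}\theta',\qquad \extd p_c=\omega_c-q\,(\extd x^a)F_{ac}+\frac{\lambda q}{2m}\theta' J_c.\]
Centrality of $\eta^a$ and $\omega_c$ gives the relations of \cite[Proposition~5.1]{BM1}. In Proposition~\ref{allconn}, let $\sigma$ be the flip and take $\chi(\eta^a)=-\frac1m\theta'\tens\omega^a$ and $\chi(\omega_c)=\chi(\theta')=0$. This is geodesic, and
\begin{align*} \nabla\extd x^a&=\frac1m\theta'\tens(\extd p^a-\omega^a),\\ \nabla\extd p_c&=-q(\nabla\extd x^a)F_{ac}-q\,\extd x^a\tens\extd F_{ac}+\frac{\lambda q}{2m}\theta'\tens\extd J_c.\end{align*}
On moving functions to the left by $[\extd x^a,f]=\frac\lambda m(\del^af)\theta'$ and using $\extd f=(\del_af)\extd x^a+\frac{\lambda}{2m}(\del^a\del_af)\theta'$, these become the formulae of \cite[Theorem~5.2]{BM1}. That connection is thus one point of a 7200-dimensional family of geodesic connections, and it differs from the canonical one. In the same way, the connection of \cite[Proposition~4.2]{BM1} is not unique for any potential $V$.
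\end{example}

\begin{example} (Spheres.) On $S^n=\{(y,t)\in\R^n\times\R:|y|^2+t^2=1\}$, take the Whitney immersion $z^i=(1+\imath t)y^i$. The Jacobian determinant of the $z^i$ together with $\frac12(|y|^2+t^2)$ is $(1+\imath t)^{n-1}(t+\imath(2t^2-1))$ on the sphere, which never vanishes. So (\ref{explicit}) holds globally on $S^n$, for any metric and gauge field. For $n\ge2$ and $r=1$, no phase space calculus is a $*$-calculus, since a real affine structure would give a local diffeomorphism $S^n\to\R^n$.
\end{example}

\section{Generally covariant geodesic flow}\label{seccov}

The calculi of Section~\ref{secphase} depend on a phase space frame. We now ask for a calculus which is determined locally by the geometry alone, as in \cite{BM2}.

\subsection{Obstruction in finite dimensions}

\begin{theorem}\label{nogo} Fix $n\ge2$ and a signature. Suppose that to each pseudo-Riemannian manifold of this dimension and signature we assign a finite-dimensional surjective calculus on its scalar differential operators, and that every isometry between open subsets lifts to an isomorphism of the restricted calculi. Then $\extd p_j=0$ for all $j$ on flat $\R^n$, where $p_j=\lambda\del_j$.\end{theorem}
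\proof By Theorem~\ref{struct}, each manifold carries a local system $L$ of derivations, and local isometries preserve these. Write the flat metric as $\sum_i\eps_i(\extd_Mx^i)^2$ with $\eps_i=\pm1$. After relabelling, it is enough to treat $j=2$. Consider also the metric
\[ g'=\eps_1(\extd_M\rho)^2+\eps_2\,a(\rho)^2(\extd_M\varphi)^2+\sum_{i\ge3}\eps_i(\extd_Mx^i)^2\]
on $\R^n$, where $a$ is smooth and positive, with $a=1$ for $\rho<0$ and $a=\rho$ for $\rho>1$. Let $W$ and $W'$ be the spaces of global sections of $L$ for the two metrics. They are finite-dimensional and, as $\R^n$ is simply connected, they restrict isomorphically to every ball.

The flow of a complete Killing field $K$ acts on the relevant space. By Lemma~\ref{inner} we may differentiate this action, so $\pi(K)u=[\ad K,u]$ is an endomorphism of that space. Now $g'$ is flat in two regions. For $\rho<0$, a local isometry to flat space takes the Killing field $\del_\varphi$ to $\del_2$. For $\rho>1$, we have polar or hyperbolic polar coordinates, and $\del_\varphi$ goes to the rotation or boost $J=x^1\del_2-\eps x^2\del_1$, where $\eps=\eps_1\eps_2$. Hence the endomorphisms $\pi(\del_2)$ and $\pi(J)$ of $W$ are both conjugate to $\pi(\del_\varphi)$ on $W'$, and so to each other.

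Since $[J,\del_1]=-\del_2$ and $[J,\del_2]=\eps\del_1$, the span of $\del_1,\del_2$ has a basis $q_\pm$ with $[J,q_\pm]=\pm\mu q_\pm$ and $\mu\ne0$. All positive powers of $\pi(q_\pm)$ are then commutators, hence traceless, so the $\pi(q_\pm)$ are nilpotent. They commute, so $\pi(\del_2)$ is nilpotent, and therefore so is $\pi(J)$. The commutator with $\pi(J)$ then has no nonzero eigenvalue, which gives $\pi(q_\pm)=0$. Thus $\pi(\del_1)=\pi(\del_2)=0$, and by conjugacy $\pi(J)=0$.

Finally, $[\ad K,u]=-\ad u(K)$. So for each $u\in W$ the operators $u(J)$ and $u(\del_1)$ are constants, and $u(\del_2)=-u([J,\del_1])=0$. By (\ref{OL}), $\extd p_2=0$. \endproof

\subsection{The generally covariant calculus}
Instead of choosing $2n$ derivations, we use all infinitesimal coordinate and gauge transformations. Let $\cL$ be the sheaf of pairs $(Y,t)$, where $Y$ is a momentum taken modulo constants and $t\in\C$ is locally constant. Such a pair acts on $\CA$ by $\lambda^{-1}\ad(Y+th)$. On a ball, write
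\[ Y=\lambda y^i\del_i+y^\mu T_\mu,\]
where $T_0=1$ and the remaining $T_\mu$ are a basis of the traceless matrices. Letting $b$ run over both kinds of index and $\alpha$ over multi-indices, define maps $\cL\to\CA$ by
\[ \theta'(Y,t)=t,\qquad e^{\alpha b}(Y,t)=\del^\alpha y^b,\quad (\alpha,b)\ne(0,0).\]
We let $\Oc$ be the sheaf of maps $\cL\to\CA$ which are locally finite sums $\theta'a+e^{\alpha b}a_{\alpha b}$ with coefficients in $\CA$. These are just the linear maps that depend on $Y$ through a differential operator, so the definition does not depend on the ball. We use the operations (\ref{OL}), and we let $X$ be evaluation at $(0,1)$.

\begin{theorem}\label{cov} For any $M$, $S$ and $h$, $\Oc$ is a calculus with velocity field $X$, and {\rm(\ref{nabla})} defines on it a flat geodesic bimodule connection with $\sigma^2=\id$. Moreover:
\begin{enumerate}
\item All these data are preserved by local isomorphisms of $(M,S,h)$. For the Klein--Gordon operator, they are thus generally covariant and gauge covariant.
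\item $\Oc$ is locally free of countable rank on both sides, and it is surjective if $h$ is generating.
\item Each calculus $\Omega^1_{L'\oplus\C}$ of Theorem~\ref{class}, with its $\theta'$, $X$ and canonical connection, is a quotient of $\Oc$.
\item For any phase space coordinates, $\extd f^i,\extd Y_j,\theta'$ are locally a basis of a direct summand of the left module $\Oc$.
\end{enumerate}
\end{theorem}
\proof The form $\theta'$ is central. The $e^{\alpha b}$ commute with operators of order zero and obey
\begin{equation}\label{shift} [\del_j,e^{\alpha b}]=e^{\alpha+1_j,b},\end{equation}
where $1_j$ is the $j$th unit multi-index. Hence $\Oc$ is a bimodule, spanned on either side by these forms. It contains $\extd a$ because $[Y,a]$ is a differential operator in $Y$.

Write $\ev_u$ for evaluation at $u\in\cL$. Suppose that a finite sum $\theta'\tens m+e^{\alpha b}\tens m_{\alpha b}$, with coefficients in any left module, is killed by all $\ev_u\tens\id$. Taking $u=(0,1)$ gives $m=0$. Taking $t=0$, one component $y^b=x^\beta$ and the others zero gives $m_{\beta b}=0$, by induction on $|\beta|$. This {\em separation property} shows that our forms are a right basis, and the same argument shows that they are a left basis. It also shows that $\Oc\tens\Oc$ embeds in the bilinear maps $\cL\times\cL\to\CA$.

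The basis forms have scalar functions as values. So $\sigma$ preserves the image of this embedding, acting as the flip on pairs of basis forms. Formula (\ref{nabla}) gives
\[ \nabla\theta'=0,\qquad \nabla e^{\alpha b}=e^{\alpha+1_j,b}\tens e^{0j}+\lambda^{-1}[h,e^{\alpha b}]\tens\theta',\]
so $\nabla$ takes values in the image too. Now (\ref{leib}) and (\ref{geo}) follow as in Theorem~\ref{can}. For flatness, (\ref{nabla}) says that $(\ev_u\tens\id)\nabla\xi=\extd(\xi(u))$. Writing $\nabla\xi=\xi_1\tens\xi_2$ with a sum understood, we obtain
\[ (\ev_u\tens\id)R_\nabla\xi=\xi_1(u)\extd\xi_2+\extd(\xi_1(u))\wedge\xi_2=\extd(\xi_1(u)\xi_2)=\extd^2(\xi(u))=0,\]
and the separation property gives $R_\nabla=0$. Part (1) holds as we made no choices.

For surjectivity, by Lemma~\ref{gen} it suffices to show that $\theta'$ and $\extd\CA$ generate $\Oc$ as a bimodule. Modulo $\theta'$ we have $\extd x^i\equiv e^{0i}$, and (\ref{shift}) gives all $e^{\alpha i}$. For the matrix units $E_{kl}$,
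\[ \lambda\sum_{k,l}(\extd E_{kl})E_{lk}\equiv r\sum_{\mu\ne0}e^{0\mu}T_\mu.\]
Taking matrix entries gives the $e^{0\mu}$, and hence the $e^{\alpha\mu}$, for $\mu\ne0$. Modulo the forms obtained so far, $\lambda\,\extd\del_j\equiv-e^{1_j,0}$, and (\ref{shift}) gives the rest.

For (3), a phase space frame gives an inclusion $L'\oplus\C\subset\cL$. Restriction to this subsheaf respects $\extd,\theta',X,\nabla$ and $\sigma$, and it is onto by (\ref{psc}). For (4), apply (3) to the local frame defined by the given coordinates. The stated forms then map to a basis of the quotient. \endproof

We can now compare with \cite{BM2}. Let $S$ be the trivial line bundle and $h=\frac{\lambda^2}{2m}\Delta+V$, for a metric $g$ with Levi-Civita connection $\nabla^g$, also denoted by a semicolon. For a vector field $w$ put $p_w=\lambda w\in\CA$. For a classical 1-form $\zeta$ with dual vector field $\zeta^\sharp$, define elements of $\Oc$ by
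\[ \widehat\zeta(Y,t)=\zeta(y)+\frac tm\Big(p_{\zeta^\sharp}+\frac\lambda2\dv\zeta^\sharp\Big),\qquad \nu_{w,\zeta}(Y,t)=\zeta(\nabla^g_wy),\]
where $\lambda y$ is the symbol of $Y$. Then $\widehat{\extd_Mf}=\extd f$, while $\nu_{w,\zeta}$ is tensorial in $w$ and $\zeta$ and is killed by $X$.

\begin{proposition} In $\Oc$ we have
\[ [p_w,\widehat\zeta]=\lambda\widehat{\nabla^g_w\zeta}-\frac\lambda m\,p_{\nabla^g_{\zeta^\sharp}w}\,\theta'-\frac{\lambda^2}{2m}\big({\rm Ric}(w,\zeta^\sharp)+w^i{}_{;j}\zeta^j{}_{;i}\big)\theta'+\lambda\,\nu_{w,\zeta}.\]
\end{proposition}
\proof On $(Y,0)$, this is the identity $w(\zeta(y))=(\nabla^g_w\zeta)(y)+\zeta(\nabla^g_wy)$. On $(0,1)$, the left side is $\frac\lambda mp_{[w,\zeta^\sharp]}+\frac{\lambda^2}{2m}w(\dv\zeta^\sharp)$. The claim follows since $\nabla^g$ is torsion free and
\[ \dv(\nabla^g_w\zeta^\sharp)=w(\dv\zeta^\sharp)+{\rm Ric}(w,\zeta^\sharp)+w^i{}_{;j}\zeta^j{}_{;i}\]
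by the Ricci identity. \endproof

Without its last term, this is the relation \cite[(1.1)]{BM2} of the nonassociative calculus. Finally, if we drop covariance and allow a few more dimensions, then the topological obstruction of Theorem~\ref{main} disappears.

\begin{proposition}\label{fin} For any $M$, $S$ and $h$, there is a quotient of $\Oc$ of dimension at most $3n+1$ to which $X$ and the flat geodesic connection descend, and in which $\extd f^i,\extd Y_j,\theta'$ are part of a local basis for all phase space coordinates.\end{proposition}
\proof Let $k=\lfloor3n/2\rfloor$. The complex $k\times n$ matrices of rank less than $n$ have real codimension $2(k-n+1)>n$. So by jet transversality there are functions $z^1,\dots,z^k$ whose differentials span $T^*_\C M$ everywhere, cf.~\cite{HJL}. By Whitney's analytic embedding and approximation theorems, we may assume that $M$ and the $z^a$ are real analytic and choose an analytic Riemannian metric. After discarding some of the $z^a$, their gradients $v_a$ are linearly independent over $\C$ and still span $T_\C M$.

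Choose a connection $D$ on $S$, put $P_a=\lambda D_{v_a}$, and let $L\subset\cL$ be spanned by $(P_a,0)$, $(-z^a,0)$ and $(0,1)$, with dual basis $\eta^a,\omega_a,\theta'$. Restriction $\Oc\to\Omega^1_L$ sends $e^{\alpha i}$ to $(\del^\alpha v_a^i)\eta^a$. Modulo the $\eta^a$, it sends $e^{\alpha0}$ to $-(\del^\alpha z^a)\omega_a$. By analyticity, no nontrivial combination of the $v_a$ or of the $\extd_Mz^a$ vanishes to infinite order at a point, so restriction is onto. The last claim follows as at the start of the proof of Theorem~\ref{class}, the two matrices now having rank $n$. \endproof

\section{Star products on symplectic manifolds}\label{secstar}

The same method applies to general phase spaces, a question raised in \cite[Section~6.2]{BM1}. Let $M$ now be symplectic with sheaf of functions $\CO$, and let $\lambda$ be formal. Let $\CA=\CO[[\lambda]]$ carry any differential star product, with $[a,b]=\lambda\{a,b\}+O(\lambda^2)$, and fix a global $h\in\CA$. A {\em deformed calculus} for $h$ is a $\C[[\lambda]]$-linear calculus on $(\Omega^1_M\oplus\CO\theta')[[\lambda]]$ whose bimodule structure and differential are the classical ones at $\lambda=0$, with $\theta'$ central and with a velocity field such that $X(\theta')=1$.

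The necessity in the next result is the flatness condition of Hawkins \cite{Haw1,Haw2} and of Beggs and Majid \cite{BM:sem}, and \cite{Haw2} relates it to flat torsion-free connections. What we add is that, over $\C$, flatness of the bundle alone is sufficient to all orders.

\begin{proposition} A deformed calculus for $h$ exists if and only if $T_\C M$ admits a flat connection. In that case there is one with a flat bimodule connection obeying {\rm(\ref{geo})}.\end{proposition}
\proof Write $H_f=\{f,\ \}$. Given a deformed calculus, $\ker X$ is a complement to $\CA\theta'$ and is a bimodule deforming $\Omega^1_M$. On $\Omega^1_M$, the operators $\gamma_a=\lambda^{-1}[a,\ ]$ modulo $\lambda$ obey
\[ \gamma_{ab}=a\gamma_b+b\gamma_a,\qquad\gamma_a(b\xi)=\{a,b\}\xi+b\gamma_a\xi,\qquad[\gamma_a,\gamma_b]=\gamma_{\{a,b\}}.\]
As the bracket is nondegenerate, $\gamma_a$ is the covariant derivative along $H_a$ for a flat connection.

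Conversely, take a complex affine structure $z^a$ by Lemma~\ref{hprin}. The derivations $u_a=\lambda^{-1}\ad z^a$ span a local system $L'$, and we form $\Omega^1_{L'\oplus\C}$ as before. Since the $H_{z^a}$ are a frame, we can identify this with $(\Omega^1_M\oplus\CO\theta')[[\lambda]]$ by letting $\zeta+c\theta'$ take the value $\zeta(H_{z^a})$ on $u_a$ and $\zeta(H_{h_0})+c$ on $1\in\C$, where $h_0=h|_{\lambda=0}$. At $\lambda=0$, the bimodule structure and $\extd$ are then classical. The connection (\ref{nabla}) is flat and geodesic by the proof of Theorem~\ref{can}. \endproof

\section{Concluding remarks}\label{seccon}

The geodesic interpretation of quantum evolution found in \cite{BM1} holds exactly for every Hamiltonian and every background. What curvature prevents is a calculus that is both generally covariant and finite-dimensional. Either requirement can be met separately, by Theorem~\ref{cov} and Proposition~\ref{fin}. Note that we have replaced the nonassociative calculus of \cite{BM2} by associative ones, rather than constructing a connection on it.

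Some questions remain. We proved the classification in Theorem~\ref{class}, and hence the necessity in Theorem~\ref{main}, only for line bundles, although existence holds in every rank. When $T_\C M$ is not flat, we do not know the least possible dimension in Proposition~\ref{fin}. Our connections have torsion in general, as in \cite{BM1}, and it would be interesting to find which members of the family in Proposition~\ref{allconn} are torsion free for a given exterior algebra. Lastly, all operators here act on smooth sections, and we have not addressed the self-adjointness of $h$ on a Hilbert space.

\appendix
\section{Proof that bimodules of finite rank have central bases}

Here we complete the proof of Theorem~\ref{struct}. We use the multilinear Peetre theorem: a multilinear sheaf map between smooth sections of vector bundles is, near each point, a multidifferential operator of finite order \cite{CGD}, \cite[Section~19]{KMS}. The decomposition (\ref{kash}) is the usual step in the proof of Kashiwara's equivalence \cite[Section~1.6]{HTT}.

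\begin{lemma}\label{central} A sheaf $\Omega$ of $\CA$-bimodules which is locally free of finite rank as a left module has local bases of central elements.\end{lemma}
\proof On a small ball $U$, regard $\Omega$ as a $\CD$-bimodule. It has a finite left basis $b_k$, and $b_kf=\sum_l\varphi_{kl}(f)b_l$ for functions $f$, with $\varphi_{kl}(f)\in\CD$. After shrinking $U$, the bilinear sheaf maps $(f,\psi)\mapsto\varphi_{kl}(f)\psi$ are bidifferential of finite order, and the coefficients of $b_k\del_j$ have finite order. Let $C=C^\infty(U)$ and let $D$ be the algebra of scalar operators of finite order on $U$. Then $K=\bigoplus_kDb_k$ is a $D$-bimodule, and each $\xi\in K$ has a finite expansion
\[ \xi f=\sum_\alpha(\del^\alpha f)\xi_\alpha,\qquad\xi_\alpha\in K,\quad\xi_0=\xi,\]
valid for all locally defined $f$.

The commuting operators $a^i\xi=\xi x^i-x^i\xi$ satisfy $a^\alpha\xi=\alpha!\,\xi_\alpha$. So they are locally nilpotent, and their joint kernel $K^0$ commutes with all functions. They also obey $a^i(\del_j\xi)=\del_ja^i\xi+\delta^i_j\xi$. It follows that $\Pi=\sum_\beta(-1)^{|\beta|}\del^\beta a^\beta/\beta!$ maps $K$ into $K^0$, and $\xi=\sum_\alpha\del^\alpha\Pi(a^\alpha\xi)/\alpha!$ by the binomial theorem. Hence
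\begin{equation}\label{kash} K=\bigoplus_\alpha\del^\alpha K^0\cong D\tens_CK^0,\end{equation}
where uniqueness of the components follows on applying $a^\alpha$ for an $\alpha$ of top degree.

By the Jacobi identity, the operators $[\del_j,\ ]$ preserve $K^0$ and commute with each other. They define a flat connection on the $C$-module $K^0$, that is, a second left action of $D$. The action map $D\tens_CK^0\to K^0$ is a $C$-linear retraction of $K$ onto $K^0$. Since $K$ is free over $C$, the module $K^0$ is projective. It is also finitely generated, because by (\ref{kash}) the components of the $b_k$ generate it. So $K^0$ is the space of sections of a flat vector bundle on the ball, and it has a parallel basis.

This is a left $D$-basis of $K$, and hence a left $\CD$-basis of $\Omega|_U$, whose elements commute with $\CD$. Its span $Z$ over $\C$ is therefore the whole commutant of $\CD$ in $\Omega(U)$. In particular, $Z$ is an $M_r(\C)$-bimodule, so $Z=M_r(\C)\tens_\C V$, where $V$ is the commutant of $M_r(\C)$ in $Z$. Thus $\Omega|_U=\CA\tens_\C V$ with $V$ central. \endproof

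\end{document}
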